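\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb{CP}}}

\begin{document}

\title[Betti numbers of Hamiltonian circle actions]{Unimodality of Betti numbers of Hamiltonian circle actions in dimension ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolman asked whether the even Betti numbers of a closed symplectic manifold are unimodal if it carries a Hamiltonian circle action with isolated fixed points. We prove that they are in dimension ten, the first case not covered by the theorem of Cho and Kim. In every dimension $2n$ we show that $b_{2j}>b_2/2$ for $0<j<n$, and that $b_{2j}\geq b_2$ if the cohomology ring is generated in degree two. Lower bounds for the number of fixed points follow.
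\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Closed symplectic manifolds with a Hamiltonian circle action and finitely many fixed points resemble smooth projective varieties in many respects. The moment map is a perfect Morse function whose indices are even \cite{F,Ki}, so the odd Betti numbers vanish and the even ones count fixed points. In some cases the resemblance comes from an invariant K\"ahler structure. Delzant \cite{D} constructed one for symplectic toric manifolds, and Karshon \cite{Ka} for Hamiltonian circle actions in dimension four. In dimension six, however, Tolman \cite{T} found an action with isolated fixed points that preserves no compatible K\"ahler structure, and Lindsay-Panov \cite{LP} showed that her symplectic form is not K\"ahler at all.

One may still hope that the cohomological consequences of the K\"ahler condition survive. Two questions of this kind are recorded in the 2005 report \cite{JHKLM}. Karshon asked whether such a manifold has the hard Lefschetz property. Tolman asked whether its even Betti numbers are at least unimodal, that is, whether
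$$
b_0\leq b_2\leq b_4\leq\cdots\leq b_{2\lfloor n/2\rfloor}
$$
when the dimension is $2n$.

Several partial answers make an additional assumption on the action. Tolman-Weitsman \cite{TW} showed that a semifree action has the cohomology of a product of two-spheres. Cho-Kim proved the hard Lefschetz property for self-indexing moment maps \cite{CK2}, and Cho \cite{C} proved unimodality for index-increasing moment maps. For arbitrary actions, Tolman's question is trivial up to dimension six, and Cho-Kim \cite{CK1} answered it in dimension eight. The difficulty is that the moment map need not order the fixed points according to their indices. In this paper we settle dimension ten, and we obtain lower bounds for the Betti numbers in all dimensions.

In what follows, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n\geq 4$ with a Hamiltonian $S^1$-action whose fixed points are isolated. We write $H$ for the moment map. The index of a fixed point is its Morse index for $H$. Cohomology has real coefficients, and $b_i=\dim H^i(M)$.

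We begin with dimension ten.

\begin{theorem}\label{ten}
Suppose that $\dim M=10$. A class in $H^2_{S^1}(M)$ that restricts to zero at the minimum of $H$ and at every fixed point of index four is zero. Consequently the even Betti numbers of $M$ are unimodal:
$$
b_0\leq b_2\leq b_4=b_6\geq b_8\geq b_{10}.
$$
\end{theorem}

We do not settle Tolman's question in dimension twelve or more. Unimodality would imply $b_{2j}\geq b_2$ for $0<j<n$. For toric manifolds, the case $j=2$ of this inequality is an instance of Barnette's lower bound theorem \cite{B}. We prove the inequality up to a factor of two in general, and exactly under a condition on the cohomology ring. Let $\rho(M)$ be the dimension of the subspace of $H^{2n-2}(M)$ spanned by products of classes of degree two. By Poincar\'e duality, $\rho(M)\leq b_2$.

\begin{theorem}\label{all}
In every dimension $2n$, and for $1\leq j\leq n-1$, we have
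$$
b_{2j}\geq \frac{b_2+1}{2}\qquad\text{and}\qquad b_{2j}\geq\rho(M).
$$
In particular, $b_{2j}\geq b_2$ if $H^*(M)$ is generated by $H^2(M)$.
\end{theorem}

The last assertion does not follow from Poincar\'e duality alone. Stanley \cite{S1} found a Poincar\'e duality algebra, generated in its lowest positive degree, whose graded pieces have dimensions $1,13,12,13,1$.

In dimension twelve the first bound can be improved.

\begin{theorem}\label{twelve}
If $\dim M=12$, then $b_4\geq(3b_2+1)/4$.
\end{theorem}

Since the powers of $[\omega]$ are nonzero, there are always at least $n+1$ fixed points. Theorems \ref{ten} and \ref{all} refine this bound as follows.

\begin{proposition}\label{count}
Let $N$ be the number of fixed points.
\begin{itemize}
\item[(a)] If $n=5$, or if $\rho(M)=b_2$, then $N\geq(n-1)b_2+2$. Equality occurs for every $n$ and every value of $b_2\geq1$.
\item[(b)] For every $n\geq3$ we have $N\geq 2+2b_2+(n-3)\lceil (b_2+1)/2\rceil$.
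\end{itemize}
\end{proposition}

The proof of Theorem \ref{ten} builds on the idea of Cho-Kim \cite{CK1}, who apply the localization formula to the square of a degree two class multiplied by the equivariant symplectic class. In dimension ten, the fixed points of index eight contribute to such a sum with the wrong sign. Our new ingredient is an equivariant class of degree four that vanishes at these points and at the maximum, and is positive at every other fixed point. For Theorems \ref{all} and \ref{twelve} we use the linear analogue of Kneser's addition theorem \cite{HLX,MZ,BL}. Inequalities of a similar type are known for Hilbert functions of Cohen-Macaulay domains \cite{S2}.

Section 2 recalls what we need from equivariant cohomology. Section 3 constructs the class of degree four and proves Theorem \ref{ten}. Theorems \ref{all} and \ref{twelve} are proved in Section 4, and Proposition \ref{count} in Section 5.

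\section{Preliminaries}

This section fixes notation and restates standard results in terms of functions on the fixed point set. General references are \cite{AB,Ki}.

Let $P$ be the set of fixed points. For $p\in P$, let $w_p$ be the product of the $n$ weights of $T_pM$, and let $\lambda(p)$ be the number of negative weights. We choose the sign of $H$ so that $p$ has index $2\lambda(p)$. Then
\begin{equation}\label{sign}
(-1)^{\lambda(p)}w_p>0,\qquad b_{2j}=\#\{p\in P:\lambda(p)=j\}.
\end{equation}
In particular, $H$ attains its minimum at exactly one point and its maximum at exactly one point.

Write $H^*_{S^1}(pt)=\R[u]$. A class in $H^{2j}_{S^1}(M)$ restricts at $p\in P$ to $f(p)u^j$ for some real number $f(p)$. Let
$$
F_j\subset\R^P
$$
be the space of functions $f$ obtained in this way. We multiply functions pointwise. For subspaces $A,B$ of an algebra, $AB$ denotes the span of the products $ab$ with $a\in A$ and $b\in B$. The space $F_0$ consists of the constants, and
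$$
F_{j-1}\subset F_j,\qquad F_iF_j\subset F_{i+j}.
$$
The equivariant extension of $\omega$ shows that $H|_P\in F_1$. We denote this function by $H$ as well.

By Kirwan's theorems \cite{Ki}, $H^*_{S^1}(M)$ is a free $\R[u]$-module, its quotient by $u$ is $H^*(M)$, and its restriction map to $P$ is injective. Hence there are isomorphisms
\begin{equation}\label{graded}
H^{2j}_{S^1}(M)\cong F_j,\qquad H^{2j}(M)\cong F_j/F_{j-1},
\end{equation}
which are compatible with products. Thus $\dim F_j=b_0+b_2+\cdots+b_{2j}$.

The localization formula of Atiyah-Bott \cite{AB} and Berline-Vergne \cite{BV}, applied to a class of degree $2n-2$, gives
\begin{equation}\label{loc}
\sum_{p\in P}\frac{f(p)}{w_p}=0\qquad\text{for all }f\in F_{n-1}.
\end{equation}

We also need the classes that Morse theory attaches to the fixed points \cite{Ki}. We recall their construction, because we allow several fixed points on one level of $H$.

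\begin{lemma}\label{morse}
For every $p\in P$ there are $\alpha_p\in F_{\lambda(p)}$ and $\beta_p\in F_{n-\lambda(p)}$ such that $\alpha_p(p)=\beta_p(p)=1$ and, for every fixed point $q\neq p$,
$$
\alpha_p(q)=0\ \text{ if }H(q)\leq H(p),\qquad \beta_p(q)=0\ \text{ if }H(q)\geq H(p).
$$
Moreover, an element of $F_j$ that vanishes at all $p$ with $\lambda(p)\leq j$ is zero.
\end{lemma}

\begin{proof}
Let $c=H(p)$, and put $M^\pm=\{H\leq c\pm\epsilon\}$ for small $\epsilon>0$. The $\R[u]$-module $H^*_{S^1}(M^+,M^-)$ is free on the Thom classes of the negative spaces at the fixed points of level $c$. The Thom class belonging to $p$ has degree $2\lambda(p)$. It restricts at $p$ to $u^{\lambda(p)}$ times the product of the negative weights, and it restricts to zero at the other fixed points of $M^+$.

At every critical level these relative groups lie in even degrees. So $H^*_{S^1}(M,M^+)$ lies in even degrees, and the Thom class extends to $H^*_{S^1}(M,M^-)$. A multiple of the extension gives $\alpha_p$. Reversing the action replaces $H$ by $-H$ and $\lambda$ by $n-\lambda$, and does not change the spaces $F_j$. This gives $\beta_p$.

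Order the points with $\lambda\leq j$ by their values of $H$. The matrix $(\alpha_p(q))$ indexed by these points is triangular with ones on the diagonal. So restriction from $F_j$ to functions on these points is surjective. By \eqref{sign} and \eqref{graded} the two spaces have the same dimension, so it is also injective.
\end{proof}

\section{Inequalities in dimension ten}

In this section we prove Theorem \ref{ten}. The main step is the following lemma, which holds in every dimension.

\begin{lemma}\label{positive}
There is a function $g\in F_2$ such that
$$
g(p)=0\ \text{ if }\lambda(p)\geq n-1,\qquad g(p)>0\ \text{ if }\lambda(p)\leq n-2.
$$
\end{lemma}

\begin{proof}
Let $q_0$ be the maximum of $H$, and let $q_1,\dots,q_m$ be the fixed points with $\lambda=n-1$. Put $h_i=H(q_i)$, and number the points so that
$$
h_0>h_1\geq h_2\geq\cdots\geq h_m.
$$
We prove the following statement by induction on $i=0,\dots,m$.

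\smallskip
{\it There are $y_1,\dots,y_i\in F_1$, depending on $i$, such that
$$
g_i=h_i-H+y_1^2+\cdots+y_i^2
$$
vanishes at $q_0,\dots,q_i$ and is positive at all other fixed points.}
\smallskip

For $i=0$, the function $g_0=h_0-H$ has this property. Suppose that $i\geq1$ and that $y_1,\dots,y_{i-1}$ define $g_{i-1}$. Let $y_i$ be the constant function $\sqrt{h_{i-1}-h_i}$. Then
\begin{equation}\label{rewrite}
g_{i-1}=h_i-H+y_1^2+\cdots+y_i^2.
\end{equation}
Since $\lambda(q_i)=n-1$, the function $\beta=\beta_{q_i}$ of Lemma \ref{morse} lies in $F_1$. Define
$$
y_k'=y_k-y_k(q_i)\,\beta\in F_1\quad(1\leq k\leq i),\qquad
g_i=h_i-H+\sum_{k=1}^i(y_k')^2.
$$
There are three cases for a fixed point $p$.
\begin{enumerate}
\item If $p=q_i$, then $H(p)=h_i$ and every $y_k'(p)$ is zero. So $g_i(p)=0$.
\item If $p\neq q_i$ and $H(p)\geq h_i$, then $\beta(p)=0$. So $g_i(p)=g_{i-1}(p)$ by \eqref{rewrite}. This value is zero if $p$ is one of $q_0,\dots,q_{i-1}$, and positive otherwise.
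\item If $H(p)<h_i$, then $p$ is not one of $q_0,\dots,q_i$, and $g_i(p)\geq h_i-H(p)>0$.
\end{enumerate}
This completes the induction. The function $g=g_m$ lies in $F_2$ and has the required signs.
\end{proof}

{\bf Proof of Theorem \ref{ten}:} Here $n=5$. Let $x\in F_1$ vanish at all fixed points with $\lambda=0$ or $\lambda=2$, and let $g$ be as in Lemma \ref{positive}. Then $x^2g\in F_4$, so \eqref{loc} applies to it. The points with $\lambda\in\{0,2\}$ do not contribute because $x$ vanishes there. The points with $\lambda\in\{4,5\}$ do not contribute because $g$ vanishes there. Therefore
$$
\sum_{\lambda(p)\in\{1,3\}}\frac{x(p)^2g(p)}{w_p}=0.
$$
In every term, $g(p)>0$, and $w_p<0$ by \eqref{sign}. Hence $x(p)=0$ whenever $\lambda(p)\in\{1,3\}$. In particular $x$ vanishes at all points with $\lambda\leq1$, and Lemma \ref{morse} gives $x=0$. By \eqref{graded}, this proves the first assertion.

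Thus $F_1$, which has dimension $1+b_2$, injects into the space of functions on a set of $1+b_4$ points. So $b_2\leq b_4$. The other relations follow from $[\omega]\neq0$ and Poincar\'e duality. \qed

\begin{remark}
For a linear action on $\CP^n$ we have $m=1$, and $g$ is a positive multiple of $(H-h_0)(H-h_1)$. In general no quadratic polynomial in $H$ can replace $g$, since the points $q_i$ may lie on many different levels.
\end{remark}

\section{Inequalities in arbitrary dimension}

In this section we prove Theorems \ref{all} and \ref{twelve}. The first lemma is a case of the linear Kneser theorem. That theorem is due to Hou-Leung-Xiang \cite{HLX} for field extensions, and to Mirandola-Z\'emor \cite{MZ} and Beck-Lecouvey \cite{BL} for algebras of functions. We include the standard proof for completeness.

Let $Q$ be a finite set. A unit of $\R^Q$ is a function without zeros. Subalgebras are assumed to contain $1$. Every subalgebra of $\R^Q$ consists of the functions that are constant on the parts of some partition of $Q$. In particular, there are only finitely many subalgebras.

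\begin{lemma}\label{kneser}
Let $A,B\subset\R^Q$ be subspaces containing $1$. Suppose that every $s\in\R^Q$ with $sAB\subset AB$ is constant. Then
$$
\dim AB\geq\dim A+\dim B-1.
$$
\end{lemma}

\begin{proof}
We first prove an auxiliary claim. Let $U,W\subset\R^Q$ be subspaces such that $U$ contains a unit and $1\in W$. Then there are a subalgebra $R$ and a subspace $V$ with
\begin{equation}\label{dyson}
RV\subset V,\qquad U\subset V\subset UW,\qquad \dim V+\dim R\geq\dim U+\dim W.
\end{equation}

We use induction on $\dim W$. The units in $U$ form a dense subset of $U$, so they span it. If $aW\subset U$ for every unit $a\in U$, then $WU\subset U$. In this case take $V=U$, and let $R$ be the algebra generated by $W$. Otherwise, choose a unit $a\in U$ with $aW\not\subset U$, and put
$$
U'=U+aW,\qquad W'=W\cap a^{-1}U.
$$
Then $1\in W'$, $\dim W'<\dim W$, $U'W'\subset UW$, and $\dim U'+\dim W'=\dim U+\dim W$. The claim for $(U',W')$ therefore gives the claim for $(U,W)$.

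For each unit $b\in B$, apply \eqref{dyson} to $U=bA$ and $W=b^{-1}B$. We obtain a subalgebra $R_b$ and an $R_b$-stable subspace $V_b$ with $bA\subset V_b\subset AB$. The units of $B$ are not contained in a finite union of proper subspaces of $B$. So there is a subalgebra $R$ such that the units $b$ with $R_b=R$ span $B$. The sum of the corresponding spaces $V_b$ is $AB$. Hence $AB$ is $R$-stable, and $\dim R=1$ by hypothesis. For any such $b$,
$$
\dim AB\geq\dim V_b\geq\dim A+\dim B-1.\qedhere
$$
\end{proof}

Now fix $j$ with $2\leq j\leq n-1$, and put
$$
C=F_1F_{j-1}\subset F_j,\qquad \Sigma=\{s\in\R^P:sC\subset C\}.
$$
The set $\Sigma$ is a subalgebra of $\R^P$. We call the parts of the corresponding partition of $P$ \emph{blocks}. For a block $S$, let $A_S$, $B_S$ and $C_S=A_SB_S$ be the restrictions to $S$ of $F_1$, $F_{j-1}$ and $C$. Put
$$
a_S=\dim A_S,\qquad m_S=\#\{p\in S:\lambda(p)\leq1\}.
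$$
By \eqref{sign},
\begin{equation}\label{sum}
\sum_S m_S=b_2+1.
\end{equation}

\begin{lemma}\label{blocks}
Extension by zero identifies $\bigoplus_SC_S$ with $C$, and
$$
\dim C_S\geq a_S+\dim B_S-1
$$
for every block $S$. Consequently $b_{2j}\geq\sum_S(a_S-1)$.
\end{lemma}

\begin{proof}
The characteristic function of each block lies in $\Sigma$, which gives the direct sum decomposition. If $s\in\R^S$ satisfies $sC_S\subset C_S$, then its extension by zero lies in $\Sigma$, so $s$ is constant. Thus Lemma \ref{kneser} applies to $A_S$ and $B_S$ and gives the inequality.

Restriction embeds $F_{j-1}$ in $\bigoplus_SB_S$. By \eqref{graded},
$$
b_{2j}=\dim F_j-\dim F_{j-1}\geq\sum_S(\dim C_S-\dim B_S)\geq\sum_S(a_S-1).\qedhere
$$
\end{proof}

\begin{lemma}\label{rank}
Every block $S$ satisfies $a_S\geq\max(m_S,1)$. If $m_S\geq1$, then $a_S\geq2$.
\end{lemma}

\begin{proof}
The space $A_S$ contains the constants. The functions $\alpha_p|_S$ with $p\in S$ and $\lambda(p)\leq1$ lie in $A_S$, and they are linearly independent by the triangularity in Lemma \ref{morse}. This proves the first assertion.

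Since $1\in C$, the characteristic function of $S$ lies in $C\subset F_{n-1}$. By \eqref{loc} we have $\sum_{p\in S}1/w_p=0$, so $S$ has at least two points. Suppose that $a_S=1$ and that some $p\in S$ has $\lambda(p)\leq1$. Then $H$ and $\alpha_p$ are both constant on $S$. For another point $q\in S$ we have $H(q)=H(p)$, so $\alpha_p(q)=0$ by Lemma \ref{morse}. This contradicts $\alpha_p(p)=1$.
\end{proof}

{\bf Proof of Theorem \ref{all}:} The case $j=1$ is clear, so let $2\leq j\leq n-1$. Lemma \ref{rank} gives $a_S-1\geq m_S/2$ for every block. By Lemma \ref{blocks} and \eqref{sum},
$$
b_{2j}\geq\sum_S\frac{m_S}{2}=\frac{b_2+1}{2}.
$$

For the second bound, consider the restriction map
$$
F_1\longrightarrow\bigoplus_S A_S/\R\cdot1 .
$$
Its kernel is $F_1\cap\Sigma$. Let $K=(F_1\cap\Sigma)/F_0$, which is a subspace of $H^2(M)$ by \eqref{graded}. Lemma \ref{blocks} gives
$$
b_{2j}\geq\sum_S(a_S-1)\geq b_2-\dim K.
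$$
If $x\in F_1\cap\Sigma$ and $y_1,\dots,y_j\in F_1$, then $y_1\cdots y_j\in C$, and so $xy_1\cdots y_j\in C\subset F_j$. This product is therefore zero in $F_{j+1}/F_j\cong H^{2j+2}(M)$. Since $j\leq n-1$, the space $K$ annihilates every product of $n-1$ classes of degree two. Poincar\'e duality now gives $\dim K\leq b_2-\rho(M)$, and hence $b_{2j}\geq\rho(M)$.

If $H^*(M)$ is generated in degree two, then $\rho(M)=b_{2n-2}=b_2$. \qed

\medskip

{\bf Proof of Theorem \ref{twelve}:} Here $n=6$. We use the blocks for $j=2$. Then $B_S=A_S$, and $\dim C_S\geq2a_S-1$ by Lemma \ref{blocks}. Let $p_0$ be the minimum of $H$, and put
$$
E=\{p\in P:\lambda(p)\in\{2,4,6\}\}.
$$
This set has $b_4+b_8+b_{12}=2b_4+1$ elements.

Suppose that $f\in C\subset F_2$ vanishes on $E$. Apply \eqref{loc} to $(H-H(p_0))f^2\in F_5$. Only points with odd $\lambda$ contribute. At these points $w_p<0$ and $H(p)>H(p_0)$, so $f$ vanishes there. Thus $f$ is supported at $p_0$, and \eqref{loc} applied to $f$ itself gives $f=0$. Hence $\dim C\leq2b_4+1$.

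Lemma \ref{rank} gives $2a_S-1\geq\frac32m_S$ for every block. By \eqref{sum},
$$
2b_4+1\geq\sum_S(2a_S-1)\geq\frac32(b_2+1),
$$
which is the required inequality. \qed

\section{Numbers of fixed points}

By \eqref{sign}, the number of fixed points is
\begin{equation}\label{euler}
N=2+\sum_{j=1}^{n-1}b_{2j}.
\end{equation}
Lower bounds for the Betti numbers therefore give lower bounds for $N$.

\medskip

{\bf Proof of Proposition \ref{count}:} Under either assumption of Part (a), we have $b_{2j}\geq b_2$ for $1\leq j\leq n-1$, by Theorem \ref{ten} or Theorem \ref{all}. So \eqref{euler} gives $N\geq(n-1)b_2+2$.

To see that equality occurs, start with $\CP^n$ and perform $k\geq0$ successive small toric blow-ups at fixed points of the torus. Each blow-up increases $b_{2j}$ by one for $1\leq j\leq n-1$, so all these numbers equal $k+1$. The resulting manifold is toric, so its cohomology is generated in degree two. A generic circle in the torus has isolated fixed points, and there are $(n-1)(k+1)+2$ of them.

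For Part (b), use $b_{2n-2}=b_2$ in \eqref{euler}, and apply the first bound of Theorem \ref{all} to the $n-3$ terms with $2\leq j\leq n-2$. \qed

\end{document}
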